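# Eternal forced mean curvature flows in closed manifolds - A sharp compactness result

Claude

*Autonomous unpublished manuscript*

**Abstract:** We prove compactness modulo broken trajectories for bounded, eternal, convex mean curvature flows with forcing term in every closed Riemannian manifold. Either a diameter bound or a pinching condition suffices. In the pinched case we find the optimal lower bound for the forcing term. We also give explicit conditions under which the limits remain in an open class.

## 1 - Introduction.

**Background:** Let $M$ be a closed Riemannian manifold of dimension $n+1\geq3$ and let $h\in C^\infty(M)$. Rosenberg and Smith [10] count algebraically the pinched spheres in $M$ whose mean curvature is prescribed by $h$. To obtain finer information, Smith [11] proposed a Morse homology whose trajectories are the eternal mean curvature flows with forcing term $h$. He proved the compactness theorem that this requires (Theorem 1.2 of the arXiv version, whose numbering we use) under the following restrictions:

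- $M$ is hyperbolic;
- the flows are strictly $1/2$-pinched;
- their outradius is less than $\tanh^{-1}(1/\sqrt3)$;
- $h$ exceeds a constant larger than $1.8(n+1)(n+2)$ and has controlled first and second derivatives.

He remarks that nearly hyperbolic metrics may also be allowed, and leaves the general case open. In [13] he treats pinched, non-collapsed flows in flat tori, and in [12] he constructs trajectories with large constant forcing term in general manifolds. In this note we prove compactness in every closed manifold, and we determine how far the other restrictions can be relaxed.

**Immersed balls:** An **immersed ball** $\Omega$ is an immersion of the closed unit ball of $\mathbb R^{n+1}$ into $M$, taken up to reparametrisation and furnished with the pulled-back metric. Immersed balls carry the topology of smooth convergence. Let $N$ be the outward unit normal of $\partial\Omega$, let $A$ be its shape operator, let $\lambda_1\leq\dots\leq\lambda_n$ be its principal curvatures and let $H$ be their average.

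We call $\Omega$ **convex** when $\lambda_1\geq0$. Given a continuous, non-decreasing function $\phi:[0,\infty[\to[0,\infty[$, we call $\Omega$ **$\phi$-pinched** when it is convex and $\lambda_1\geq\phi(H)$. When $\phi(s)=\epsilon s$ with $0<\epsilon<1$, we say **$\epsilon$-pinched**.

**The gradient flow:** A **trajectory** of $h$ is a smooth family $I=(\Omega_t)_{t\in\mathbb R}$ of immersed balls whose boundary has outward normal speed $u:=h-H$. Along it,
$$\mathcal V_h(\Omega):=\operatorname{Area}(\partial\Omega)-n\int_\Omega h\qquad\text{satisfies}\qquad\frac{d}{dt}\mathcal V_h=-n\int_{\partial\Omega_t}u^2.$$
We denote by $\mathcal Z_h$ the set of **stationary** balls, that is, those with $H=h$. A trajectory is **bounded** when $\sup_t\operatorname{Diam}(\Omega_t)<\infty$. This excludes spheres which expand forever. The bound is not assumed to be uniform over families of trajectories.

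A **broken trajectory** is a finite sequence $z_0,J_1,z_1,\dots,J_k,z_k$, where $z_j\in\mathcal Z_h$ and $J_j$ is a non-constant trajectory tending to $z_{j-1}$ at $-\infty$ and to $z_j$ at $+\infty$. A sequence $(I_m)$ **converges** to it when:

- the limit sets of $I_m$ at $-\infty$ and $+\infty$ converge to $z_0$ and $z_k$; and
- there are times $t_{m,j}$, with $t_{m,j+1}-t_{m,j}\to\infty$, such that $I_m(t_{m,j}+\cdot)\to J_j$ smoothly over compact intervals. When $k=0$, we require $I_m\to z_0$ instead.

**Compactness for trajectories:** In the space form of curvature $-\kappa^2\leq0$, the tube of mean curvature $a>\kappa$ about a geodesic has least principal curvature
$$\tau(a):=\tfrac12\Big(na-\sqrt{n^2a^2-4(n-1)\kappa^2}\Big).$$

**Theorem 1.1.** *Let $\mathcal C$ be a closed set of convex immersed balls, and suppose that one of the following holds.*

*(a) The elements of $\mathcal C$ have diameter at most $d$, and $\mathcal H=\{h\in C^\infty(M)\mid h>0\}$.*

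*(b) The elements of $\mathcal C$ are $\phi$-pinched, $M$ has sectional curvature at least $-\kappa^2$, and*
$$\mathcal H=\{h\in C^\infty(M)\mid h>\kappa,\ \phi(h)>\tau(h)\}.$$

*Let $h_m\to h_0$ in $\mathcal H$, and let $I_m$ be a bounded trajectory of $h_m$ in $\mathcal C$. Then:*

*(i) $(I_m)$ subconverges, smoothly over compact intervals, to a bounded trajectory of $h_0$ in $\mathcal C$; and*

*(ii) if $\mathcal Z_{h_0}\cap\mathcal C$ is discrete, then $(I_m)$ subconverges to a broken trajectory of $h_0$ in $\mathcal C$.*

Case (a) removes the pinching from [11], and case (b) removes the outradius bound. Neither restricts the derivatives of $h$. For $\epsilon$-pinched flows, the condition in (b) reads
$$h>\kappa\,\theta_\epsilon,\qquad\theta_\epsilon:=\sqrt{\frac{n-1}{\epsilon(n-\epsilon)}}.$$
Smith's lower bound is thus replaced by $\theta_{1/2}<\sqrt2$. For horospherically convex flows ($\phi\equiv\kappa>0$) the condition is $h>\kappa$. For $\epsilon$-pinched flows in non-negative curvature it is $h>0$.

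**Theorem 1.2.** *Let $\kappa=1$ and $a>1$. Every closed hyperbolic manifold has a finite cover $M$ carrying a smoothly convergent sequence $(h_m)$ with $\min h_m=a$, and convex balls $\Omega_m\in\mathcal Z_{h_m}$, such that*
$$\lambda_1\geq\frac{\tau(a)}aH,\qquad\operatorname{Diam}(\Omega_m)\to\infty.$$

Since $\tau(\theta_\epsilon)=\epsilon\theta_\epsilon$, the constant $\theta_\epsilon$ is optimal for all $n$ and $\epsilon$: conclusion (i) already fails for $h\geq\theta_\epsilon$. Taking $a$ large shows that no lower bound on $h$ allows the pinching and the diameter bound both to be dropped.

**Open classes:** Morse homology also requires that limits stay in the interior of the class of flows considered. This needs further conditions on $h$, since any embedded sphere is stationary for some forcing term. In hyperbolic manifolds it holds down to the same optimal constant. We write $D$ for the covariant derivative of $M$.

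**Theorem 1.3.** *Let $M$ be hyperbolic, let $h>\theta_\epsilon$, and suppose that, in operator norm,*
$$\|D^2h\|<\frac{1-\epsilon}{1+\epsilon}\Big(h-\frac{\theta_\epsilon^2}h\Big).$$
*Then every $\epsilon$-pinched trajectory of $h$ satisfies $\lambda_1>\epsilon H$. For such forcing terms, Theorem 1.1 therefore holds in the open class of strictly $\epsilon$-pinched balls.*

For $\epsilon=1/2$ the hypothesis holds whenever $h\geq2$ and $\|D^2h\|\leq h/6$. This is the Hessian bound used in the proof of Proposition 4.2 of [11], although it is printed there as $\|D^2h\|/h<6$. Theorem 1.1 applies with either reading.

Now let $M$ and $\kappa\geq0$ be arbitrary. Let $R$ be the curvature tensor of $M$, and let $E$ be its difference from the tensor of constant curvature $-\kappa^2$. Put $w:=\sqrt{h^2-\kappa^2}$ and $\delta:=10^{-3}$. Using Hilbert–Schmidt norms, let $\mathcal H_\kappa$ be the open set of functions $h>\kappa$ which satisfy, at every point,
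$$h|Dh|+|D^2h|+h|E|+2|DR|<\delta\,w^4/h.\tag{1.1}$$
For example, $\mathcal H_0$ contains every constant greater than $33\max_M\max(|R|^{1/2},|DR|^{1/3})$.

We call a bounded trajectory **admissible** when one of its limit points at $-\infty$ is a stationary ball satisfying
$$H-\lambda_1\leq\tfrac23\,w^2/h.\tag{1.2}$$
For $\kappa=0$ this is $1/3$-pinching. No convexity or pinching is assumed along the flow.

**Theorem 1.4.** *Every admissible trajectory of $h\in\mathcal H_\kappa$ satisfies $|\lambda_i-h|<w^2/(9h)$ for all $i$ and all times. Conclusions (i) and (ii) hold for admissible trajectories whenever $h_m\to h_0$ in $\mathcal H_\kappa$, and the limits are admissible. In (ii), discreteness is only required of the stationary balls satisfying (1.2).*

**Corollary 1.5.** *If $M$ is hyperbolic, there is an open subset of $\mathcal H_1$, containing every constant greater than $1$, over which all bounded convex trajectories are admissible. Over this set, compactness holds with neither a pinching condition nor a uniform diameter bound, and the limits are strictly convex.*

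The interval $]1,\infty[$ is optimal: for $h\leq1$, comparison with shrinking spheres shows that there are no trajectories.

*Technical Remark:* The constant $\delta$ is not optimal, and the open set in Corollary 1.5 is not explicit.

**A note on the proofs:** The blow-up and breaking arguments follow the scheme of [11], and Theorem 1.3 sharpens the calculation in Proposition 4.2 of that paper. That inscribed balls control the curvature of convex flows is familiar in Euclidean space (c.f. [3]). The main new steps are a volume estimate, which replaces pinching, and a barrier along geodesics, which replaces the outradius bound. Theorem 1.4 adapts the method, used by Huisken in [7], of combining a gradient estimate with Myers' theorem.

## 2 - Convex Immersed Balls.

In Sections 2 to 4 we rescale so that $M$ has sectional curvature at least $-1$. In case (b) we arrange that $\kappa=1$, first increasing $\kappa$ slightly if it vanishes.

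Let $\mathcal W$ be the set of bounded trajectories in $\mathcal C$ whose forcing term lies in the compact set $\{h_0,h_1,\dots\}$. Fix constants with $0<h_-<h_m<h_+$ for all $m$. In case (b) we choose $h_->1$ with $\phi(h_-)>\tau(h_-)$. All constants below are uniform over $\mathcal W$.

Let $\Omega$ be convex. By [2] it is locally convex, so that its length-minimising curves are geodesics. In particular, the Bishop–Gromov inequality holds in $\Omega$.

Let $k^2>0$ be an upper bound for the sectional curvature of $M$. The principal curvatures of the outer parallels of $\partial\Omega$ satisfy the Riccati inequality $\lambda'\geq-\lambda^2-k^2$. Hence, for some $\sigma_0>0$ depending only on $M$, the outward normal exponential map has Jacobian at least $1/2$ over $\partial\Omega\times[0,\sigma_0]$. We attach this collar to $\Omega$, and we denote by $\rho$ the signed distance to $\partial\Omega$, positive inside.

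Along a trajectory, a point is **at rest** when its image in $M$ is constant. At such a point $\rho$ is locally Lipschitz in $t$, and almost everywhere $\partial_t\rho=u(y)$, where $y$ is a nearest boundary point. When $\rho>0$, comparison with the inscribed ball gives
$$\lambda_n(y)\leq\coth\rho,\qquad\text{and so}\qquad\partial_t\rho\geq h_--\coth\rho.\tag{2.1}$$

Fix $r_0\in\,]0,1/2]$ such that $5r_0$ is less than the injectivity and convexity radii of $M$. A convex domain in a ball of radius $2r_0$ has the **half-space property**: for each boundary point $y$, it lies in $\exp_y\{\langle\cdot,N\rangle\leq0\}$. Consequently, if such domains converge in the Hausdorff sense to a set with an interior point, then they eventually contain a fixed ball about that point.

**Lemma 2.1.** *Let $(\Omega_t)\in\mathcal W$, let $x\in\Omega_0$ have image $p$, and let $U=B(p,2r_0)$. For $-r_0/h_+\leq t\leq0$ there is a smooth family of components of the part of $\Omega_t$ over $U$, containing $x$ at time $0$, which embed isometrically as convex domains $K_t\subseteq U$. Moreover:*

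*(i) every point of $K_0\cap B(p,r_0)$ lies within $h_+|t|$ of $K_t$; and*

*(ii) if $K_t$ contains $\overline B(q,r)$ and $|t|\leq r^2/8$, then $K_0$ contains $B(q,r/2)$.*

**Proof:** Suppose that two points over $U$ are at distance at most $5r_0$ in $\Omega_t$. A geodesic realising this distance projects to a minimising geodesic of $M$, so it lies over $U$ and has length less than $4r_0$. The condition of being at distance at most $5r_0$ is therefore open and closed for pairs of points over $U$, also as $t$ varies. It follows that each component embeds as a convex domain, and that components neither merge nor split.

On the space-time track, choose a vector field $\partial_t+V$, where $\partial_t$ is the velocity of points at rest, $|V|\leq h_+$, and $V=h_+N$ along the boundary. Since $u<h_+$, its backward flow stays in the track. Following $x$ along this flow selects $K_t$, and following the other points proves (i).

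Finally, (2.1) gives $\partial_t\rho^2\geq-4$ for $0<\rho\leq1$, which proves (ii). $\square$

The next lemma is the only place in the proof of Theorem 1.1 where pinching is used.

**Lemma 2.2.** *In case (b) there exist $\eta\in\,]0,\sigma_0[$ and $\mu>0$ with the following property. Let $\gamma$ be a unit speed geodesic at rest and let $\psi(s,t)$ be smooth. Suppose that $\rho_t(\gamma(s))\geq\psi(s,t)$ near $(s_0,t_0)$ for $t\leq t_0$, with equality at $(s_0,t_0)$. If, at this point,*
$$\psi\geq-\eta,\qquad|\psi_s|\leq\tfrac12,\qquad\psi_{ss}\geq-\eta,$$
*then $\psi_t>\mu$ there.*

**Proof:** Put $r=\psi(s_0,t_0)$, let $y$ be a boundary point nearest to $\gamma(s_0)$, and put $b^2=1-\psi_s^2\geq3/4$. The first variation in time gives $\psi_t\geq u(y)$. We claim that, for small $\eta$,
$$\lambda_1(y)\leq\tanh(\max(r,0))+C\eta.\tag{2.2}$$

Suppose that $r>0$, and vary the segment from $\gamma(s_0)$ to $y$ through curves joining $\gamma(s)$ to the boundary. Their length $L(s)$ is at least $\psi(s,t_0)$, with equality at $s_0$. The component of $\gamma'(s_0)$ normal to the segment is therefore $be$, for a unit vector $e$ which we extend by parallel transport. Choose the variation whose normal component at distance $\xi$ from $\gamma(s_0)$ is $b\cosh(\xi)e$. The second variation formula yields
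$$-\eta\leq L''(s_0)\leq b^2\cosh^2(r)\big(\tanh r-\langle Ae,e\rangle\big),$$
and (2.2) follows.

If $r\leq0$, then $\rho$ is smooth near $\gamma(s_0)$, and $(\rho\circ\gamma)''\geq-\eta$ there. The parallel hypersurface through this point thus has a principal curvature at most $4\eta/3$. Since $|r|\leq\eta$, the Riccati inequality gives (2.2).

Now choose $a\in\,]1,h_-[$ with $\phi(a)>\tau(a)$, and choose $T$ with $\tau(a)<T<\min(1,\phi(a))$. Suppose that $H(y)\geq a$. Then $\lambda_1(y)\geq\phi(a)$, so that $\tanh r\geq T$ if $\eta$ is small. The function $x+(n-1)/x$ is strictly decreasing on $]0,1]$ and equals $na$ at $\tau(a)$. Hence, by (2.1) and (2.2), for small $\eta$,
$$nH(y)\leq\tanh r+(n-1)\coth r+C\eta\leq T+\frac{n-1}T+C\eta<na.$$
This is a contradiction. Thus $H(y)<a$, and we may take $\mu=h_--a$. $\square$

## 3 - The Space of Bounded Trajectories.

We bound in turn the volume, the curvature and the diameter.

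**Proposition 3.1.** *There exists $\nu>0$ such that, along every element of $\mathcal W$, every metric ball of radius $r\leq r_0$ in $\Omega_t$ has volume at least $\nu r^{n+1}$.*

**Proof in case (a):** By the Bishop–Gromov inequality, it suffices to bound the total volume from below. Suppose that $(\Omega_{m,t})\in\mathcal W$ and $\operatorname{Vol}(\Omega_{m,0})\to0$. We may assume that the forcing terms converge to some $h>0$.

**Step 1:** The boundary area $\mathcal A$ is bounded below. Indeed, embed $M$ isometrically in a Euclidean space. The Michael–Simon inequality [9] gives $\mathcal A^{(n-1)/n}\leq C\int(1+H)$. Thus $\int H^2\geq c\mathcal A^{1-2/n}$ when $\mathcal A$ is small, and then
$$\mathcal A'=n\int H(h-H)\leq\frac n2\Big(h_+^2\mathcal A-\int H^2\Big)\leq-c'\mathcal A^{1-2/n}.$$
A sufficiently small area would therefore vanish in finite time, which is impossible.

**Step 2:** By the diameter bound, $\Omega_{m,0}$ is covered by a bounded number of balls of radius $r_0/2$. One of them contains boundary area at least $c_0>0$. Apply Lemma 2.1 at its centre, obtaining points $p_m$ and domains $K_{m,t}$.

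We may assume that $p_m\to p$ and that $\overline K_{m,0}$ converges to a compact convex set $K$. By Theorem 1.6 of [5], $K$ is the closure of a totally geodesic submanifold $S$, and $K\subseteq\exp_q(T_qS)$ for $q\in S$. Since the volumes tend to $0$, $\dim S\leq n$.

By convexity, the outward normal exponential map of $K_{m,0}$ is injective at small distances $\sigma$. The $2\sigma$-neighbourhood of $K$ therefore has volume at least $c_0\sigma/2$. If $\dim S<n$, this volume would be $O(\sigma^2)$. Hence $\dim S=n$.

**Step 3:** Choose $q\in S\cap B(p,r_0)$. Let $K'$ be any limit of $\overline K_{m,t_m}$, where $t_m\to0$ from below. By Lemma 2.1, $K'$ contains $K\cap B(p,r_0)$ and has empty interior. A point of $K'$ outside $\exp_q(T_qS)$ would span with $S$ a cone with non-empty interior. Thus $K'$ coincides with $S$ near $q$.

Take Fermi coordinates about $S$ on a small cylinder $Q=S_1\times[-\sigma,\sigma]$, where $S_1\subseteq S$ is a disc about $q$. By the previous paragraph, for small $T$ and large $m$, the sets $K_{m,t}\cap Q$ with $t\in[-T,0]$ are as close to $S_1$ as we wish. By the half-space property, their normals over a smaller disc $S_2$ are nearly vertical.

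Each vertical geodesic over $S_2$ meets $K_{m,t}$ in an interval and crosses its boundary transversally. The set over which this interval is non-empty is open, closed and non-empty. Hence, over $S_2$, $K_{m,t}$ is the region between two graphs $f_m^-<f_m^+$ of uniformly bounded gradient.

These functions solve uniformly parabolic quasilinear equations. By the interior Hölder gradient estimates and Schauder estimates (c.f. [8]), they subconverge smoothly on compact subsets of $S_2\times\,]-T,0]$ to solutions $f^-\leq f^+$ with $f^\pm(\cdot,0)=0$. Since $S$ is totally geodesic, $\partial_tf^\pm(\cdot,0)=\pm h$. Thus $f^+<f^-$ at $q$ for small negative times, which is a contradiction. $\square$

**Proof in case (b):** By the Bishop–Gromov inequality, it suffices to find an inscribed ball of definite radius with centre within $r_0$ of any given $x\in\Omega_0$. We use the notation of Lemma 2.1.

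Choose $\ell\leq r_0/4$ such that geodesic spheres of radius at most $2\ell$ have mean curvature greater than $h_++1$. A flow contained in such a sphere cannot exist for all time. Hence $K_0$ contains a segment $\gamma_0$ of length $2\ell$ starting at $p$.

For small $T>0$, choose points of $K_{-T}$ within $h_+T$ of the ends of $\gamma_0$. Join them by a unit speed segment $\gamma:[-\ell',\ell']\to K_{-T}$, where $\ell'\geq\ell/2$. This segment lies within $O(T)$ of $\gamma_0$. Keeping it at rest, Lemma 2.1 (i) gives $\rho_t\circ\gamma\geq-CT$ for $t\in[-T,0]$. Define
$$\psi(s,t)=\mu(t+T/2)-(C+\mu)\,Ts^2/\ell'^2.$$
Then $\psi<\rho_t\circ\gamma$ when $t=-T$ and when $s=\pm\ell'$. If $T$ is small enough, Lemma 2.2 applies at any first contact point and contradicts $\psi_t=\mu$. Hence $\rho_0(\gamma(0))>\mu T/2$. $\square$

**Proposition 3.2.** *The shape operator is uniformly bounded over $\mathcal W$.*

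**Proof:** Otherwise there are trajectories for which $P_m(t):=\max|A|$ satisfies $P_m(t_m)\to\infty$. We may assume that $P_m\leq2P_m(t_m)$ on $[t_m-m/P_m(t_m)^2,t_m]$. Indeed, whenever this fails we replace $t_m$ by a time at which it fails. The steps are summable and $P_m$ is locally bounded, so this process ends.

Rescale parabolically by $P_m(t_m)$ about a maximum point. In the limit we obtain a complete, connected, unforced flow in $\mathbb R^{n+1}$, defined for $t\leq0$, with $|A|\leq2$ everywhere and $|A|=1$ at some point at time $0$.

For each $t$, the rescaled convex domains of Lemma 2.1 subconverge to a closed convex set $L_t$ whose boundary contains the limit hypersurface. By Proposition 3.1, the recession cone of $L_t$ has non-empty interior. Thus $\partial L_t$ is an entire Lipschitz graph, and by completeness it equals the limit hypersurface.

Since the speed is bounded, the sets $\partial L_t$ are at finite Hausdorff distance from one another, so the recession cones all have the same boundary. As $L_0$ is not a half-space, these cones coincide. The $\partial L_t$ are therefore graphs over one hyperplane with one Lipschitz constant. For such a flow on $[-T,0]$, Theorem 3.1 of [6] gives $|A|^2\leq C/T$ at time $0$. Letting $T\to\infty$ yields a contradiction. $\square$

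**Proposition 3.3.** *The diameter is uniformly bounded over $\mathcal W$.*

**Proof:** Only case (b) needs proof. By Proposition 3.2, $|u|\leq B$ for some $B$. Choose $r_1$ with $\coth r_1<h_-$, and define $T$ by $\mu T=r_1+\eta$. Put
$$g(s,t)=\eta e^{\alpha(t-T)}\cosh(\omega s),\qquad\psi=\mu t-g,$$
where $\alpha\eta>\mu+B$, and where $\omega>0$ is so small that $\omega(\mu T+\eta)\leq1/2$ and $\omega^2(\mu T+\eta)\leq\eta$.

The set $W=\{0\leq t\leq T,\ \psi\geq-\eta\}$ lies in some strip $\{|s|<L\}$. Over $W$ we have $g\leq\mu T+\eta$, so that $|\psi_s|\leq1/2$ and $\psi_{ss}\geq-\eta$. Wherever $t\geq0$ and $\psi\leq-\eta$, we have $g\geq\eta$, and so $\psi_t<-B$. In particular, the time slices of $W$ are decreasing.

Suppose that $\operatorname{Diam}(\Omega_0)\geq2L$, and keep a unit speed geodesic $\gamma:[-L,L]\to\Omega_0$ at rest. We claim that $\rho_t\circ\gamma>\psi$ over $W$. As long as this holds, the points concerned remain in the collared ball.

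The claim holds at $t=0$. A first contact cannot occur where $\psi=-\eta$, since $\psi_t<-B$ there whereas $\rho$ is $B$-Lipschitz in time. Nor can it occur where $\psi>-\eta$, by Lemma 2.2, since $\psi_t<\mu$. This proves the claim.

Thus $\rho_T(\gamma(0))>r_1$. By (2.1), $\rho_t(\gamma(0))$ then tends to infinity, contradicting boundedness. $\square$

**Proof of Theorem 1.1 (i):** By Proposition 3.2 and parabolic regularity, all derivatives of $A$ are bounded over $\mathcal W$. By Proposition 3.1, the convex domains $K_0$ of Lemma 2.1 contain balls of definite radius. Near each boundary point, $\Omega_t$ is therefore, on a ball of definite size, one side of a single graph with bounded derivatives.

By Proposition 3.3, a bounded number of such charts and of interior balls cover $\Omega_t$. Applying the Arzelà–Ascoli theorem in these charts, we find that every sequence in $\mathcal W$ subconverges modulo reparametrisation over compact time intervals. Since $\mathcal C$ is closed, the limit lies in $\mathcal W$. $\square$

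## 4 - The Breaking of Trajectories.

By (i), $\mathcal V_h$ is bounded along every $I\in\mathcal W$. It is also monotone, so any limit of $I(t_m+\cdot)$ with $t_m\to\pm\infty$ is stationary. The limit sets of $I$ are thus non-empty and consist of stationary balls.

Suppose now that $Z:=\mathcal Z_{h_0}\cap\mathcal C$ is discrete. By (i) it is finite. We write $\mathcal V=\mathcal V_{h_0}$.

**Lemma 4.1.** *Let $I_m\in\mathcal W$ have forcing terms tending to $h_0$. If $I_m(s_m)\to z\in Z$, $I_m(t_m)\to z'\in Z$ and $\mathcal V(z)=\mathcal V(z')$, then $z=z'$.*

**Proof:** Suppose not, and assume that $s_m<t_m$. Choose disjoint open neighbourhoods of the points of $Z$. By connectedness, there are $r_m\in[s_m,t_m]$ such that $I_m(r_m)$ lies outside them all. Let $J$ be a limit of $I_m(r_m+\cdot)$, so that $J(0)\notin Z$.

Since $J(0)\neq z$, the differences $r_m-s_m$ are bounded away from $0$. Hence $\mathcal V\circ J$ is constant on some interval $[-\sigma,0]$. Thus $J(0)$ is stationary, which is a contradiction. $\square$

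In particular, every trajectory of $h_0$ in $\mathcal W$ has well-defined end points in $Z$.

**Proof of Theorem 1.1 (ii):** By (i) and Lemma 4.1, we may assume that the limit sets of $I_m$ at $\pm\infty$ converge to single points $z_\pm\in Z$. If $\mathcal V(z_-)=\mathcal V(z_+)$, then every limit of translates of $I_m$ is stationary, and equals $z_-=z_+$ by Lemma 4.1.

Otherwise, choose one level $b_j$ in each component of $]\mathcal V(z_+),\mathcal V(z_-)[\,\setminus\mathcal V(Z)$, in decreasing order. For large $m$, choose $t_{m,j}$ with $\mathcal V_{h_m}(I_m(t_{m,j}))=b_j$. After extraction, $I_m(t_{m,j}+\cdot)\to J_j$, and each difference $t_{m,j+1}-t_{m,j}$ either converges or tends to infinity. In the first case $J_{j+1}$ is a translate of $J_j$, and we discard it.

By monotonicity, the intervals of values taken by $\mathcal V$ along the remaining $J_j$ are ordered and have disjoint interiors. Their ends lie in $\mathcal V(Z)$, and together they contain every $b_j$. Their closures therefore cover $[\mathcal V(z_+),\mathcal V(z_-)]$.

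Each end point of each $J_j$ is a limit of points $I_m(s_m)$. Lemma 4.1 now shows that consecutive end points agree, and that the first and last are $z_-$ and $z_+$. $\square$

## 5 - Capped Tubes.

Fix $a>1$ and put $T=\tau(a)$. The tube of mean curvature $a$ in $\mathbb H^{n+1}$ has principal curvatures $T,1/T,\dots,1/T$.

**Lemma 5.1.** *Half of this tube can be closed off by a smooth, compact cap of revolution on which $H\geq a$ and $\lambda_1\geq(T/a)H$.*

**Proof:** Write the metric of a hypersurface of revolution as $ds^2+y(s)^2g_{S^{n-1}}$. Let $\lambda$ and $\zeta$ be its meridian and rotational principal curvatures. Choose a smooth function $\beta(s)\in[T^2,1]$, equal to $T^2$ for $s\leq0$ and to $1$ for $s\geq s_0$.

Prolong the half tube $\{s\leq0\}$ by solving $\lambda=\beta\zeta$, which is an ordinary differential equation for the profile curve. If $s_0$ is small, the solution exists on $[0,s_0]$ with $y>0$. Putting $z=-y'$, the Gauss and Codazzi equations read
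$$z'=y(\beta\zeta^2-1),\qquad\zeta'=(1-\beta)\zeta z/y.$$
The quadrant $\{z\geq0,\ \zeta\geq1/T\}$ is invariant under this system. Hence
$$H=\frac{\beta+n-1}n\,\zeta\geq a,\qquad\frac{\lambda_1}H=\frac{n\beta}{\beta+n-1}\geq\frac Ta.$$
For $s\geq s_0$ the hypersurface is umbilic with curvature greater than $1$. It is thus part of a round sphere centred on the axis, which we follow up to its pole. $\square$

**Proof of Theorem 1.2:** Extend $H-a$ from the capped half tube to a compactly supported smooth function $f\geq0$ on $\mathbb H^{n+1}$. For distant points $p$ and $q$, let $\Omega_{p,q}$ be the solid tube about $[p,q]$, capped at both ends, with poles $p$ and $q$. Let $f_p$ and $f_q$ be the corresponding copies of $f$. There is $r>0$, independent of $p$ and $q$, such that $\Omega_{p,q}$ lies within $r$ of $[p,q]$ and each copy of $f$ is supported within $r$ of its pole.

By residual finiteness, the given manifold has a finite cover $M=\mathbb H^{n+1}/\Gamma$ of injectivity radius $\iota>6r+6$. Let $g_0\in\Gamma$ realise the least displacement $2\iota$, and let $\ell$ be its axis.

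If $g\notin\langle g_0\rangle$, then $d(\ell,g\ell)\geq\iota$. Indeed, given $x,x'\in\ell$, choose $j$ with $d(g_0^jx,x')\leq\iota$. Then $2\iota\leq d(x,gg_0^jx)\leq d(x,gx')+\iota$.

Choose $p$ and $q$ at distance $2r+3$ from $\ell$, with projections $p',q'\in\ell$ at distance $(2m+1)\iota$ from each other. We claim that, for $g\neq1$, the point $gp$ is at distance greater than $2r$ from $[p,q]$.

Suppose that $d(x,gp)\leq2r$ for some $x\in[p,q]$. By convexity, $d(x,\ell)\leq2r+3$, so that $d(\ell,g\ell)\leq6r+6$. Hence $g\in\langle g_0\rangle$, and so $d(x,\ell)\geq3$. Each side of a hyperbolic quadrilateral lies within distance $2$ of the other three, so $x$ lies within $2$ of $[p,p']$ or $[q,q']$. Projecting onto $\ell$, we find that $gp'$ lies within $2r+2$ of $p'$ or $q'$. Both distances are at least $\iota$, and this contradiction proves the claim. The same argument applies to $gq$.

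The $\Gamma$-invariant function
$$h_m=a+\sum_{g\in\Gamma}(f_p+f_q)\circ g$$
therefore equals $H$ along $\partial\Omega_{p,q}$ for large $m$, and its minimum is $a$. Since $\Gamma$ is cocompact, $(h_m)$ subconverges smoothly. The projections of the $\Omega_{p,q}$ to $M$ are the required immersed balls. $\square$

## 6 - Open Classes.

Put $\mathcal L=\partial_t-\frac1n\Delta$, $\Lambda=|A|^2/n$, $\mathring A=A-H\operatorname{Id}$ and $h_N=\langle Dh,N\rangle$. The variation formula $\partial_tA=-\nabla^2u-u(A^2+R_{\cdot N\cdot N})$ and Simons' identity (Lemma 2.1 of [7]) give
$$\mathcal Lu=qu,\qquad q=\Lambda+\tfrac1n\operatorname{Ric}(N,N)+h_N,\tag{6.1}$$
$$\mathcal LA=-D^2h+(\Lambda+h_N)A-hA^2+\kappa^2(\mathring A+u\operatorname{Id})+P.\tag{6.2}$$
Here $D^2h$ is restricted to the tangent space and, summing over tangent indices,
$$\begin{aligned}P_{ij}={}&-hE_{iNjN}+\tfrac1nE_{lNlN}A_{ij}-\tfrac1n\big(D_jR_{Nlil}+D_lR_{Nijl}\big)\\&-\tfrac1n\big(\mathring A_{jl}E_{lmim}+\mathring A_{il}E_{lmjm}-2\mathring A_{lm}E_{limj}\big).\end{aligned}$$
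The trace-free part of $P$ has norm at most $h|E|+2|DR|+4|E||\mathring A|$.

**Proof of Theorem 1.3:** Here $\kappa=1$ and $P=0$. Suppose that the non-negative tensor $A-\epsilon H\operatorname{Id}$ has a unit null vector $e$ at some point and time. There $\langle\mathcal L(A-\epsilon H\operatorname{Id})e,e\rangle\leq0$. Since $\lambda_1=\epsilon H$, the Cauchy–Schwarz inequality gives
$$\Lambda\geq H^2+\frac{(1-\epsilon)^2}{n-1}H^2,\qquad\text{so that}\qquad\epsilon\Lambda-\epsilon^2H^2\geq(1-\epsilon)H^2/\theta_\epsilon^2.$$
By (6.2) and its trace,
$$\begin{aligned}0&\geq h(\epsilon\Lambda-\epsilon^2H^2)+(1-\epsilon)(h-2H)-(1+\epsilon)\|D^2h\|\\&\geq(1-\epsilon)\big(h-2H+hH^2/\theta_\epsilon^2\big)-(1+\epsilon)\|D^2h\|\\&\geq(1-\epsilon)\big(h-\theta_\epsilon^2/h\big)-(1+\epsilon)\|D^2h\|.\end{aligned}$$
The last expression is positive, which is a contradiction. $\square$

From now on $h\in\mathcal H_\kappa$. Since $w\leq h$, (1.1) shows that $1/w$ is $\delta$-Lipschitz, that $|E|+|Dh|\leq\delta w^2$, and that
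$$\big|q-\big(w^2-2hu+u^2+\tfrac1n|\mathring A|^2\big)\big|\leq\delta w^2.\tag{6.3}$$

**Lemma 6.1.** *Along any bounded trajectory, $u$ has a zero at every time.*

**Proof:** Suppose that $u<0$ everywhere at some time. By (6.1) and (6.3), $\mathcal L(-u)\geq(-u)^3$ thereafter, so that $u$ blows up in finite time.

Suppose that $u>0$ everywhere at some time. Since $q>0$ wherever $u\leq w^2/(3h)$, the maximum principle bounds $u$ below by a positive constant thereafter. The distance from an interior point at rest to the boundary then tends to infinity, contradicting boundedness. $\square$

We now introduce the scale-invariant quantities
$$v=\frac{hu}{w^2},\qquad S=\frac{h|\mathring A|}{w^2},\qquad Y=\frac{h|\nabla u|}{w^3},\qquad G=\frac{h|\nabla\mathring A|}{\sqrt n\,w^3}.$$

To handle the weights, let $f=\log(h/w^k)$ with $k\in\{2,3\}$. As a function of $h$ it is convex, and $|f'|\leq3h/w^2$. Since $\mathcal Lh=hh_N-\frac1n\operatorname{Tr}_{\partial\Omega}D^2h$, (1.1) gives $\mathcal Lf\leq3\delta w^2$ and $|\nabla f|\leq3\delta w$.

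Thus, if a tensor $\Theta$ satisfies $\frac12\mathcal L|\Theta|^2\leq-\frac1n|\nabla\Theta|^2+Q$, then the product rule and Young's inequality yield
$$\tfrac12\mathcal L\big(e^{2f}|\Theta|^2\big)\leq e^{2f}\Big(-\tfrac1{2n}|\nabla\Theta|^2+Q+4\delta w^2|\Theta|^2\Big).\tag{6.4}$$

**Lemma 6.2.** *Wherever $b:=H-\lambda_1\leq h$,*
$$\frac1{2w^2}\mathcal LS^2\leq-\tfrac12G^2-\Big(1-v^2-\frac{hb}{w^2}-8\delta\Big)S^2+\delta S.$$

**Proof:** The eigenvalues $x_i$ of $\mathring A$ satisfy $x_i\geq-b$. If $b>0$, expanding $\sum(x_i+b)(x_i-c)^2\geq0$ with $c=|\mathring A|^2/(nb)$ gives
$$\operatorname{Tr}\mathring A^3\geq\frac{|\mathring A|^4}{nb}-b|\mathring A|^2.$$
Hence $\frac1n|\mathring A|^4-h\operatorname{Tr}\mathring A^3\leq hb|\mathring A|^2$, which also holds when $b=0$. Pairing (6.2) with $\mathring A$, we obtain
$$\tfrac12\mathcal L|\mathring A|^2\leq-\tfrac1n|\nabla\mathring A|^2+(u^2-w^2+hb+4\delta w^2)|\mathring A|^2+\delta\frac{w^4}h|\mathring A|.$$
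The result follows from (6.4). $\square$

**Proposition 6.3.** *Put $F=Y^2+25S^2$. If a bounded trajectory satisfies $|v|<1/10$ and $F<400\delta^2$ everywhere at some time, then it does so at all later times.*

**Proof:** Consider a first time at which equality occurs in one of these inequalities. At this time $Y\leq20\delta$, $S\leq4\delta$ and $|\lambda_i-h|\leq0.104\,w^2/h$. By the Gauss equation, $\partial\Omega_t$ has sectional curvature at least $0.79w^2$.

**Step 1:** Let $d$ be the intrinsic diameter of $\partial\Omega_t$, and let $w_+$ be the maximum of $w$ over it. Since $1/w$ is $\delta$-Lipschitz, Myers' theorem gives $d\leq3.6(1/w_++\delta d)$, so that
$$d\leq4/w_+.\tag{6.5}$$
Moreover, $|\nabla v|\leq w(Y+3\delta|v|)\leq0.021w$. By Lemma 6.1, $v$ vanishes somewhere, and so $|v|\leq0.084$. Equality must therefore occur for $F$.

**Step 2:** The Ricci curvature of $\partial\Omega_t$ is non-negative. By (6.1) and Bochner's formula,
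$$\tfrac12\mathcal L|\nabla u|^2\leq-\tfrac1n|\nabla^2u|^2+(q+|u|\lambda_n)|\nabla u|^2+|u||\nabla q||\nabla u|.$$
Here $q\leq1.22w^2$ and $|u|\lambda_n\leq0.12w^2$. Differentiating $q$, and using $\Lambda=H^2+|\mathring A|^2/n$ and $\nabla H=\nabla h-\nabla u$, we find
$$\begin{aligned}|\nabla q|&\leq2.2h|\nabla u|+\tfrac2n|\mathring A||\nabla\mathring A|+4h|Dh|+|D^2h|+2h|E|+|DR|\\&\leq(2.2Y+G/100+4\delta)\,w^3.\end{aligned}$$
By (6.4),
$$\frac1{2w^2}\mathcal LY^2\leq1.6Y^2+\frac Y{10}\Big(\frac G{100}+4\delta\Big)\leq2Y^2+\tfrac12G^2+\delta^2.$$
Since $hb/w^2\leq S$, Lemma 6.2 gives
$$\frac1{2w^2}\mathcal LS^2\leq-\tfrac12G^2-0.97S^2+\delta S\leq-\tfrac12G^2-\tfrac12S^2+\tfrac58\delta^2.$$
The contracted Codazzi equation gives $(n-1)|\nabla H|\leq\sqrt n\,(|\nabla\mathring A|+|E|)$. Hence $Y\leq2G+2\delta$, and so $12G^2\geq\frac52Y^2-60\delta^2$. Adding these estimates,
$$\frac1{2w^2}\mathcal LF\leq2Y^2-12G^2-\tfrac{25}2S^2+17\delta^2\leq-\tfrac12F+77\delta^2.$$
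This is negative where $F=400\delta^2$, which contradicts the maximum principle. $\square$

**Proof of Theorem 1.4:** On a stationary ball satisfying (1.2) we have $v=Y=0$. At a maximum of $S$, Lemma 6.2 gives $S\leq\delta/(1/3-8\delta)<3.1\delta$, so that $F<400\delta^2$.

An admissible trajectory therefore satisfies the inequalities of Proposition 6.3 at arbitrarily early times, and hence at all times. This yields $|\lambda_i-h|<w^2/(9h)$, as well as (6.5).

We next bound the diameter of $\Omega_t$. Let $x\in\partial\Omega_t$ and put $k^2=\kappa^2+2\delta w(x)^2$. Within distance $2/w(x)$ of $x$, the sectional curvature of $M$ is at least $-k^2$. Since $\lambda_1(x)^2-k^2>w(x)^2/4$, the inward normal geodesic from $x$ has a focal point before this distance. Every point of $\Omega_t$ thus lies within $2/\min w$ of the boundary, and $\operatorname{Diam}(\Omega_t)\leq8/\min w$.

Finally, let $h_m\to h_0$, and let $\mathcal C$ be the closed set of balls satisfying
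$$\operatorname{Diam}\leq9/\min w_0,\qquad|\lambda_i-h_0|\leq w_0^2/(3h_0).$$
For large $m$, the admissible trajectories of $h_m$ lie in $\mathcal C$, and case (a) of Theorem 1.1 applies. Every element of $\mathcal Z_{h_0}\cap\mathcal C$ satisfies (1.2). By the first paragraph of Section 4, every trajectory of $h_0$ in $\mathcal C$ is therefore admissible. $\square$

**Proof of Corollary 1.5:** By Section 4, applied in case (a), every bounded convex trajectory has a convex stationary limit point at $-\infty$. It thus suffices to show that, for $h$ near a constant $a>1$, all convex stationary balls satisfy (1.2).

Suppose that $h_m\to a$ and that the convex balls $\Omega_m\in\mathcal Z_{h_m}$ violate (1.2). They lift to convex bodies in $\mathbb H^{n+1}$. If their diameters are bounded, then by Theorem 1.1 they subconverge smoothly to a convex body of constant mean curvature. This is a round ball by Alexandrov's theorem [1], which is a contradiction.

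Otherwise, pass to a subsequence with diameters tending to infinity. Apply isometries so that a diameter of $\Omega_m$ has one end fixed while the other tends to an ideal point $\xi$. The bodies subconverge to a non-compact convex set $K$ contained in a horoball centred at $\xi$.

Since $0\leq\lambda_i\leq nh_m$, elliptic estimates show that their boundaries subconverge to a complete hypersurface in $\partial K$ of constant mean curvature $a$. This hypersurface is not totally geodesic, so $K$ has non-empty interior. It is therefore a non-compact component of $\partial K$. In particular, it is properly embedded, and its asymptotic boundary is $\{\xi\}$.

By the theorem of do Carmo and Lawson [4], a complete, properly embedded hypersurface of constant mean curvature in $\mathbb H^{n+1}$ with exactly one point at infinity is a horosphere. This contradicts $a>1$. $\square$

## 7 - Bibliography.

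[1] Alexandrov A. D., A characteristic property of spheres, *Ann. Mat. Pura Appl.* **58** (1962), 303–315

[2] Bishop R. L., Infinitesimal convexity implies local convexity, *Indiana Univ. Math. J.* **24** (1974), 169–172

[3] Bourni T., Langford M., Lynch S., Collapsing and noncollapsing in convex ancient mean curvature flow, arXiv:2106.06339

[4] do Carmo M. P., Lawson H. B., On Alexandrov–Bernstein theorems in hyperbolic space, *Duke Math. J.* **50** (1983), 995–1003

[5] Cheeger J., Gromoll D., On the structure of complete manifolds of nonnegative curvature, *Ann. of Math.* **96** (1972), 413–443

[6] Ecker K., Huisken G., Interior estimates for hypersurfaces moving by mean curvature, *Invent. Math.* **105** (1991), 547–569

[7] Huisken G., Contracting convex hypersurfaces in Riemannian manifolds by their mean curvature, *Invent. Math.* **84** (1986), 463–480

[8] Ladyženskaja O. A., Solonnikov V. A., Ural'ceva N. N., *Linear and quasi-linear equations of parabolic type*, Translations of Mathematical Monographs, **23**, Amer. Math. Soc., (1968)

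[9] Michael J. H., Simon L. M., Sobolev and mean-value inequalities on generalized submanifolds of $\mathbb R^n$, *Comm. Pure Appl. Math.* **26** (1973), 361–379

[10] Rosenberg H., Smith G., Degree theory of immersed hypersurfaces, arXiv:1010.1879

[11] Smith G., Eternal forced mean curvature flows I - A compactness result, *Geom. Dedicata* **176** (2015), 11–29, arXiv:1203.0544

[12] Smith G., Eternal forced mean curvature flows II - Existence, *Pacific J. Math.* **299** (2019), 191–235

[13] Smith G., Eternal forced mean curvature flows III - Morse homology, arXiv:1601.03437
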